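\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{gst}{Global Separation Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\title{HYPERBOLIC EQUATIONS FOR RELATIVITY\\ WITHOUT GAUGE SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yang-Mills form of Einstein's vacuum equations is closed by a gauge which does not break down. The tetrad lapse is the conserved current of a linear test field, and the tetrad is parallel along this current. We obtain a symmetric hyperbolic system on $\R\times\Sigma$ whose solution is the entire maximal globally hyperbolic development, for all smooth initial data. With collisionless radiation as test field, this holds in all dimensions and involves no free function or parameter. With four Weyl spinors in $3+1$ dimensions the system is finite and polynomial, and the result holds for almost every choice of spinor data.
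\end{abstract}

\section{Introduction and outline of the approach}

Gravitational wave forms from strong fields are computed by evolving Cauchy data in a chosen gauge. When such an evolution stops, either the space-time has ended or the gauge has failed. Choquet-Bruhat and Geroch \cite{cbg} showed how far it ought to go: every vacuum initial data set has a maximal globally hyperbolic development. That space-time is obtained by gluing local solutions, rather than by solving one system of evolution equations.

Van Putten and Eardley \cite{vpe} separated the evolution into two parts. Yang-Mills wave equations propagate the connection in the Lorentz gauge $\nabla^a\omega_{a\mu\nu}=0$. Ordinary differential equations, containing four free tetrad lapse functions $N^\mu$, carry the metric. Symmetric hyperbolic tetrad systems have since been found in many gauges \cite{fr96,erw,bb,rt}, and the Yang-Mills form is the setting of the bounded $L^2$ curvature theorem \cite{krs}. These results are local in time, or continue a solution while certain norms stay bounded.

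The lifetime of the gauge is a separate problem, which Friedrich has stressed \cite{fr02,fr06}. Geodesic coordinates form caustics, and hyperbolic slicings can form shocks \cite{alc}. The Lorentz gauge can fail even in flat space (Section 2.3). Gauges have been proved global for small data, for example wave coordinates \cite{lr} and recently the Newman-Unti gauge \cite{low}, and on special solutions \cite{fr03}. Gauge source functions can also be fitted to a solution once it is known. To our knowledge, no hyperbolic reduction has been shown to reach the whole maximal development of general data. This paper gives two.

Linear fields exist on all of a globally hyperbolic space-time, and a smooth timelike vector field has no caustics. We therefore take the time flow $\partial_t=N^\mu e_\mu$ to be the current of a linear test field,
\[
N^\mu=\int_{S^{n-1}}p^\mu f\,dv
\qquad\text{or}\qquad
N^\mu=\sum_{I=1}^4\psi_I^\dagger\sigma^\mu\psi_I .
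\]
Here $f$ solves the massless Liouville equation and the $\psi_I$ solve the Weyl equation. Neither is a source of gravity. The first current is always timelike, even where light rays cross, and the second is almost surely timelike everywhere. The first derivatives of the test field obey hyperbolic equations whose sources contain only undifferentiated curvature. The coupled system therefore closes without loss of derivatives.

The main result is the Global Separation Theorem of Section 4.4. The coupled system has a unique largest globally hyperbolic solution on a subset of $\R\times\Sigma$, and this solution is the maximal development. No symmetry, smallness, completeness or fall-off is assumed. Even the uniqueness statement needs proof, since its analogue is false for general quasilinear wave equations on a fixed manifold \cite{ers}. The gauge fixes the time lines and leaves the choice of spacelike slices open; the level sets of $t$ need not stay spacelike.

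The closest earlier constructions use coordinates comoving with dust \cite{bk}, with a fluid \cite{fr98}, or with a fictitious fluid in vacuum \cite{oli}. Those reference media can develop caustics or shocks of their own. Our equations for the tetrad, connection and curvature are of the type used in \cite{fr96,fr98}. The new element is the choice of $N^\mu$, together with the closed system and the global theorem which it yields.

\section{Equations for the curvature and the tetrads}

All fields are smooth. Space-time has dimension $n+1\ge4$ and signature $(-+\cdots+)$. It satisfies
\begin{equation}\label{ein}
R_{ab}=\kappa g_{ab}
\end{equation}
for a fixed constant $\kappa$. An orthonormal frame $e_\mu=e_\mu^a\partial_a$, with $e_0$ future directed, is called a tetrad in every dimension. Greek indices run over $0,\dots,n$ and are moved with the Minkowski metric $\eta$. The indices $i,j,k,l$ run over $1,\dots,n$, and $a,b$ refer to coordinates. Repeated indices are summed. The matrices $\omega_\mu,F_{\mu\nu}\in so(1,n)$ are defined by
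\[
\nabla_{e_\mu}e_\beta=\omega_\mu{}^\alpha{}_\beta\,e_\alpha,\qquad
R(e_\mu,e_\nu)e_\beta=F_{\mu\nu}{}^\alpha{}_\beta\,e_\alpha ,
\]
so that $R_{\alpha\beta\mu\nu}=F_{\mu\nu\alpha\beta}$. We write $D_\mu$ for the derivative along $e_\mu$ plus the usual term in $\omega_\mu$ for each tetrad index.

An initial data set is a connected Riemannian $n$-manifold $(\Sigma,h)$ with a symmetric tensor $K$ satisfying
\begin{equation}\label{gc}
R[h]+(\operatorname{tr}K)^2-|K|^2=(n-1)\kappa,\qquad
\operatorname{div}K=d\operatorname{tr}K .
\end{equation}
A development is a solution of \eqref{ein} which has $\Sigma$ as a Cauchy surface and induces $(h,K)$ on it. We use three known results.

\begin{itemize}
\item[(F1)] Every initial data set has a maximal development $M$. Every other development embeds in $M$ by a time orientation preserving isometry which fixes $\Sigma$ \cite{cbg,rin,sb}.
\item[(F2)] A spacelike Cauchy surface $\Sigma$ is met exactly once by every inextendible causal curve, and $J^+(\Sigma)\cap J^-(r)$ is compact for every point $r$. In a globally hyperbolic space-time the Lorentzian distance is finite and continuous, and causally related points are joined by maximizing geodesics \cite[Ch.~14]{on}. Such a space-time is foliated by smooth spacelike Cauchy surfaces \cite{bs}.
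\item[(F3)] On a globally hyperbolic space-time, consider a linear symmetric system whose symbol is positive on future timelike covectors. It has a unique global solution for all smooth data on a spacelike Cauchy surface. The solution depends continuously on the data in the topology of local $C^\infty$ convergence \cite[\S5]{bar}.
\end{itemize}

\subsection{Yang-Mills equations}

The Bianchi identity and \eqref{ein} give the Yang-Mills equations $D_{[\lambda}F_{\mu\nu]}=0$ and $D^\mu F_{\mu\nu}=0$, as in \cite{vpe}. We retain the components which contain $D_0$:
\begin{equation}\label{ym}
D_0F_{0j}=D_iF_{ij},\qquad D_0F_{ij}=D_iF_{0j}-D_jF_{0i}.
\end{equation}

\subsection{Evolution equations for the tetrads}

Let $N=N^\mu e_\mu$ be a future timelike vector field, and take coordinates with $N=\partial_t$. In place of the Lorentz gauge we impose $\nabla_Ne_\mu=0$, that is, $N^\mu\omega_\mu=0$. Put $P_\mu{}^\nu=D_\mu N^\nu$. Since the torsion vanishes, $[N,e_\mu]=-\nabla_{e_\mu}N$, or
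\begin{equation}\label{tet}
\partial_te_\mu^a=-P_\mu{}^\nu e_\nu^a .
\end{equation}
Also $R(N,e_\mu)e_\beta=\nabla_N\nabla_{e_\mu}e_\beta-\nabla_{[N,e_\mu]}e_\beta$, which is
\begin{equation}\label{con}
\partial_t\omega_\mu=-P_\mu{}^\nu\omega_\nu+N^\nu F_{\nu\mu}.
\end{equation}

If the functions $N^\mu$ are prescribed, then $P$ contains $\omega$, and \eqref{con} is a Riccati equation whose blow-up describes caustics. We shall instead obtain $P$ from a propagating field. For given $N^\mu$, $P$ and $F$, equations \eqref{tet} and \eqref{con} are then linear.

\subsection{Lifetime of the Lorentz gauge}

In Minkowski space with inertial coordinates $y^a$, write $e_\mu=\Lambda\,\partial/\partial y^\mu$. The Lorentz gauge is the wave map equation $\partial^a(\Lambda^{-1}\partial_a\Lambda)=0$. Wave maps into $SL(2,\R)$ are known to blow up \cite{tu}, and here an elementary example suffices. Let
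\[
X=\Big(\tan\epsilon y^0,\ \frac{\cos\epsilon y^1}{\cos\epsilon y^0},\ \frac{\sin\epsilon y^1}{\cos\epsilon y^0},\ 0,\dots,0\Big),\qquad
\Lambda=1-2X\otimes X^\flat .
\]
Then $\eta(X,X)=1$ and $\Box X=-2\epsilon^2\sec^2(\epsilon y^0)X$. Hence
\[
\Lambda^{-1}\partial_a\Lambda=2(X\otimes\partial_aX^\flat-\partial_aX\otimes X^\flat)
\]
is divergence free. At $y^0=0$ the leg $e_0$ is normal to the slice, and the connection and its derivatives are uniformly $O(\epsilon)$. Yet $e_0^0=1+2\tan^2\epsilon y^0$ diverges at $y^0=\pi/2\epsilon$. The tetrad is uniquely determined by its Cauchy data, so no choice of lapse functions continues it through these regular points.

\section{Equations for $N^\mu$}

\subsection{Existence of a global cross-section}

\begin{lemma}\label{flow}
Let $\Sigma$ be a spacelike Cauchy surface of $M$, and let $N$ be a future timelike vector field on $M$. Let $(T_-(x),T_+(x))$ be the parameter interval of the maximal integral curve of $N$ starting at $x\in\Sigma$. The flow of $N$ is a diffeomorphism
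\[
\Phi:\ \Omega=\{(t,x)\in\R\times\Sigma:\ T_-(x)<t<T_+(x)\}\longrightarrow M .
\]
A tetrad along $\Sigma$ extends uniquely to $M$ with $\nabla_Ne_\mu=0$.
\end{lemma}

\begin{proof}
Since $N$ has no zeros, a maximal integral curve has no endpoint in $M$: it could be continued through a flow box there. It is thus an inextendible timelike curve and meets $\Sigma$ exactly once. So $\Phi$ is bijective. It is a local diffeomorphism because $N$ is transverse to $\Sigma$. Parallel transport is a linear ordinary differential equation along these curves.
\end{proof}

If $\Sigma$ is not parallelizable, we use local tetrads on $\Sigma$. All our equations are covariant under $t$-independent orthogonal changes of $e_1,\dots,e_n$, with $\omega$ transforming as a connection, so these descriptions fit together.

\subsection{Kinetic gauge}

Let $\mathcal C$ be the future null cone of $\R^{1+n}$. We consider functions of a space-time point and of $p\in\mathcal C$, where $p^\mu$ are tetrad components. For $A\in so(1,n)$ put
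\[
L_A=A^\alpha{}_\beta\,p^\beta\frac{\partial}{\partial p^\alpha}=\tfrac12A^{\alpha\beta}\partial_{\alpha\beta},\qquad
\partial_{\alpha\beta}=p_\beta\frac{\partial}{\partial p^\alpha}-p_\alpha\frac{\partial}{\partial p^\beta}.
\]
These operators are tangent to $\mathcal C$. On functions of $p$, the operator $D_\mu$ contains the further term $-L_{\omega_\mu}$, so that it differentiates with $p$ held parallel. Then $D_\mu p^\nu=0$, and $D_\mu$ commutes with $\partial_{\alpha\beta}$. From $[L_A,L_B]=-L_{[A,B]}$ we get the Ricci identity
\begin{equation}\label{ric}
(D_\mu D_\nu-D_\nu D_\mu)f=-L_{F_{\mu\nu}}f .
\end{equation}

Let $f$ be homogeneous of degree $-n$ in $p$ and constant along affinely parametrized null geodesics. Put
\begin{equation}\label{kdef}
f_\mu=D_\mu f,\qquad f_{\alpha\beta}=\partial_{\alpha\beta}f .
\end{equation}
These functions are also homogeneous of degree $-n$, and
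\begin{equation}\label{kin}
\begin{aligned}
p^\mu D_\mu f&=0,\\
p^\mu D_\mu f_\nu&=-\tfrac12p^\mu F_{\mu\nu}{}^{\alpha\beta}f_{\alpha\beta},\\
p^\mu D_\mu f_{\alpha\beta}&=p_\alpha f_\beta-p_\beta f_\alpha .
\end{aligned}
\end{equation}
The first line is the Liouville equation. The second follows by applying $D_\nu$ to it and using \eqref{ric}. The third follows by applying $\partial_{\alpha\beta}$.

By homogeneity we may restrict to $p=(1,v)$ with $v\in S^{n-1}$. On functions of degree $-n$ we then have
\begin{equation}\label{sph}
L_A=\big((Ap)^i-v^i(Ap)^0\big)\frac{\partial}{\partial v^i}-n(Ap)^0 ,
\end{equation}
and the vector field in \eqref{sph} is tangent to the sphere.

Let $\langle w\rangle$ be the mean of $w(1,v)$ over $S^{n-1}$. A Lorentz transformation $\Lambda$ acts conformally on the sphere, with Jacobian $((\Lambda p)^0)^{1-n}$. So $\langle w\rangle$ is Lorentz invariant when $w$ has degree $1-n$, and in particular $\langle L_Aw\rangle=0$. Applied to $w=p^\nu f$, this shows that the first of the expressions
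\begin{equation}\label{kN}
N^\nu=\langle p^\nu f\rangle,\qquad P_\mu{}^\nu=\langle p^\nu f_\mu\rangle
\end{equation}
defines a vector field independent of the tetrad, and that the second equals $D_\mu N^\nu$. By the Liouville equation, $P_\mu{}^\mu=0$.

On $\Sigma$ we prescribe $f=(-g(p,\nu))^{-n}$, where $\nu$ is the future unit normal. Thus $N$ is the number current of radiation which is isotropic and uniform on $\Sigma$, and $N=\nu$ there.

\begin{lemma}\label{klem}
This current is smooth and future timelike on all of $M$.
\end{lemma}

\begin{proof}
By (F2), the null geodesic with a given initial point and tangent $p$ meets $\Sigma$ exactly once, and it does so transversally. By the implicit function theorem, the point of intersection and the tangent $\tilde p$ there depend smoothly on the initial point and on $p$. So $f=(-g(\tilde p,\nu))^{-n}$ is smooth and positive. Its means over the compact sphere are smooth, and $N^0=\langle f\rangle>|\langle vf\rangle|$.
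\end{proof}

Only the geodesic flow on the null cone bundle enters this proof, so conjugate points do no harm.

\subsection{Spinor gauge}

Let $n=3$ and let $\Sigma$ be orientable, hence parallelizable. Fix an orthonormal triad on $\Sigma$ and use the spin structure which it defines on $M\cong\R\times\Sigma$. Let $\sigma^0=1$, and let $\sigma^i$ be the Pauli matrices. The spin representation $\rho:so(1,3)\to sl(2,\C)$ satisfies
\begin{equation}\label{rho}
\rho(A)^\dagger\sigma^\mu+\sigma^\mu\rho(A)=A^\mu{}_\nu\,\sigma^\nu .
\end{equation}
On $\C^2$-valued fields, $D_\mu$ contains the further term $\rho(\omega_\mu)$. Take four solutions $\psi_I$ of the Weyl equation, and put
\begin{equation}\label{sdef}
\psi_{I\mu}=D_\mu\psi_I .
\end{equation}
The Ricci identity $(D_\mu D_\nu-D_\nu D_\mu)\psi_I=\rho(F_{\mu\nu})\psi_I$ and \eqref{rho} give
\begin{equation}\label{spin}
\sigma^\mu D_\mu\psi_I=0,\qquad
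\sigma^\mu D_\mu\psi_{I\nu}=\sigma^\mu\rho(F_{\mu\nu})\psi_I .
\end{equation}
Again by \eqref{rho}, the current and its covariant derivative are
\begin{equation}\label{sN}
N^\nu=\sum_I\psi_I^\dagger\sigma^\nu\psi_I,\qquad
P_\mu{}^\nu=2\operatorname{Re}\sum_I\psi_I^\dagger\sigma^\nu\psi_{I\mu},
\end{equation}
and $P_\mu{}^\mu=0$.

For a unit vector $v$ we have $1+v^i\sigma^i=2oo^\dagger$ with a unit spinor $o$, and every unit spinor arises in this way. Therefore
\begin{equation}\label{pos}
N^0+v^iN^i=2\sum_I|o^\dagger\psi_I|^2 .
\end{equation}
So $N$ is future timelike exactly where no unit spinor is orthogonal to all the $\psi_I$. Call the data $\psi_I|_\Sigma$ \emph{admissible} if this holds everywhere on $M$.

Let $E=C^\infty(\Sigma,\C^2)$, with the topology of local $C^\infty$ convergence. Choose a sequence $\varphi_m\in E$ with dense linear span. Scale it so that $\sum_m\|\varphi_m\|<\infty$ for every continuous seminorm. Given any $\psi_I^*\in E$, put
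\begin{equation}\label{rand}
\psi_I|_\Sigma=\psi_I^*+\sum_m\zeta_{Im}\varphi_m ,
\end{equation}
where the $\zeta_{Im}$ are independent standard complex Gaussians. The series converges in $E$ almost surely. These choices require no knowledge of $M$.

\begin{lemma}\label{slem}
The data \eqref{rand} are admissible with probability one. The admissible data form a dense $G_\delta$ subset of $E^4$.
\end{lemma}

The proof uses Bulinskaya's covering argument \cite{bul}. A related genericity theorem, for the null set of a single Dirac current in flat space, is due to Tausk and Tumulka \cite{tt}.

\begin{proof}
Take components in a fixed global tetrad, and identify data with solutions by (F3). By \eqref{pos} we must show that
\[
\Psi:M\times S^3\to\C^4,\qquad \Psi(q,o)=\big(o^\dagger\psi_I(q)\big)_{I=1,\dots,4},
\]
has no zero. Its components at $(q,o)$ are independent complex Gaussians of variance $\sum_m|o^\dagger\varphi_m(q)|^2$.

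The functional $\psi|_\Sigma\mapsto o^\dagger\psi(q)$ is continuous. It is not zero, since we may pose arbitrary data on a spacelike Cauchy surface through $q$. So it does not annihilate all the $\varphi_m$, and the variance is positive. The variance is also lower semicontinuous. Hence on a compact set $Y\subset M\times S^3$ the probability density of $\Psi(q,o)$ in $\R^8$ is uniformly bounded.

Cover $Y$ by $O(\delta^{-7})$ balls of radius $\delta$ with centers in $Y$. Suppose that $\Psi$ has a zero in $Y$ and Lipschitz constant at most $L$ on $Y$. Then $|\Psi|\le L\delta$ at one of the centers. This has probability $O(\delta^{-7}(L\delta)^8)$, which tends to zero with $\delta$. A countable union over $L$, and over sets $Y$ exhausting $M\times S^3$, proves the first claim.

For each $Y$, the absence of zeros in $Y$ is an open condition on the data. So the admissible set is a $G_\delta$. Applying the first claim with $\varphi_m/k$, $k=1,2,\dots$, gives admissible data converging to $\psi_I^*$.
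\end{proof}

Three spinors would not suffice. In Minkowski space take $\psi_1=(0,1)^T$. Let $\psi_2,\psi_3$ be linear solutions vanishing at the origin, with first components $y^0+iy^3$ and $y^1+iy^2$; the Weyl equation can be solved for their second components. The map $(y,z)\mapsto((1,z)\psi_I(y))_{I\le3}$ from $\R^4\times\C$ to $\C^3$ has a nondegenerate zero at $(0,0)$. A zero therefore persists for all nearby data.

\subsection{Symmetric hyperbolic form}

We now regard all the fields as independent unknowns on open subsets of $\R\times\Sigma$.
\begin{itemize}
\item The \emph{kinetic system} is \eqref{ym}, \eqref{tet}, \eqref{con}, \eqref{kin} for
\[U=(e,\omega,F,f,f_\mu,f_{\alpha\beta}),\]
with $N^\mu$ and $P$ given by \eqref{kN}. The last three unknowns also depend on $v\in S^{n-1}$.
\item The \emph{spinor system} is \eqref{ym}, \eqref{tet}, \eqref{con}, \eqref{spin} for
\[U=(e,\omega,F,\psi_I,\psi_{I\mu}),\]
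with $N^\mu$ and $P$ given by \eqref{sN}. It has 156 real unknowns and is polynomial of degree three.
\end{itemize}
Here $\omega_\mu$ and $F_{\mu\nu}=-F_{\nu\mu}$ take values in $so(1,n)$, and $f_{\alpha\beta}=-f_{\beta\alpha}$. No other relation among the unknowns is imposed. Of a \emph{solution} we require that the $e_\mu$ be linearly independent, and that $\partial_t$ be future timelike for the metric $g$ in which they form a tetrad.

Both systems have a block diagonal symmetric symbol $\mathcal A^a\xi_a$. Write $\xi_\mu=e_\mu^a\xi_a$, and let $\xi$ be future timelike, $\xi_0>|\vec\xi\,|$. The blocks are as follows.
\begin{itemize}
\item For \eqref{tet} and \eqref{con} the symbol is $\xi(\partial_t)>0$.
\item For \eqref{kin} it is $\xi_0+v^i\xi_i\ge\xi_0-|\vec\xi\,|$. By \eqref{sph}, the only other derivatives are along a vector field on the sphere.
\item For \eqref{spin} it is the Hermitian matrix $\sigma^\mu\xi_\mu\ge\xi_0-|\vec\xi\,|$.
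\item For \eqref{ym}, take each matrix entry separately. Let $\mathcal E$ be the spatial 1-form $F_{0j}$ and $\mathcal B$ the spatial 2-form $F_{ij}$. The symbol is the symmetric operator with quadratic form
\[
\xi_0(|\mathcal E|^2+|\mathcal B|^2)-2(\vec\xi\wedge\mathcal E,\mathcal B)\ \ge\ (\xi_0-|\vec\xi\,|)(|\mathcal E|^2+|\mathcal B|^2).
\]
\end{itemize}
Thus both systems are symmetric hyperbolic with respect to every spacelike hypersurface, in the covariant sense of \cite{ger}. The kinetic system is local in space-time, and its means over the sphere occur only in undifferentiated terms.

\section{Initial value problem}

The \emph{constraints} on a solution $U$ are the following identities.
\begin{itemize}
\item[(C1)] $\omega$ and $F$ are the Levi-Civita connection and the curvature of $g$ in the tetrad $e$, and \eqref{ein} holds.
\item[(C2)] $N^\mu e_\mu=\partial_t$ and $N^\mu\omega_\mu=0$.
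\item[(C3)] The relations \eqref{kdef}, respectively \eqref{sdef}, hold.
\end{itemize}
They are equations between smooth functions, so the set on which they hold is closed.

\subsection{Expressions for the initial data}

On $\{0\}\times\Sigma$, let $e_i$ be an orthonormal frame of $h$, and let $\bar\nabla$ be the connection of $h$. In the kinetic gauge we set
\begin{equation}\label{kdata}
f=1,\quad f_i=nK_{ij}v^j,\quad f_0=-nK_{ij}v^iv^j,\quad f_{0j}=-nv^j,\quad f_{ij}=0 .
\end{equation}
In the spinor gauge we choose the $\psi_I$ and set $\psi_{Ii}=D_i\psi_I$, $\psi_{I0}=-\sigma^i\psi_{Ii}$. In both gauges
\begin{equation}\label{data}
\begin{aligned}
&e_0=(\partial_t-N^ie_i)/N^0,\qquad \omega_0=-N^i\omega_i/N^0,\\
&\omega_i{}^j{}_k=h(\bar\nabla_{e_i}e_k,e_j),\qquad \omega_i{}^j{}_0=\omega_i{}^0{}_j=K_{ij}.
\end{aligned}
\end{equation}
The data for $F$ follow from the Gauss and Codazzi equations and \eqref{ein}:
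\begin{equation}\label{curv}
\begin{aligned}
R_{ijkl}&=R[h]_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk},\\
R_{j0kl}&=\bar\nabla_kK_{lj}-\bar\nabla_lK_{kj},\\
R_{0i0j}&=R_{lilj}-\kappa\delta_{ij}.
\end{aligned}
\end{equation}
These are the values on $\Sigma$ of the fields constructed in Sections 2 and 3, when $e_0=\nu$ on $\Sigma$. For instance, \eqref{kdata} follows from $f=(p^0)^{-n}$, $f_i=-L_{\omega_i}f$ and $p^\mu f_\mu=0$.

A \emph{Cauchy solution} is a solution with these initial values, on an open set for which $\{0\}\times\Sigma$ is a Cauchy surface of its own metric $g$. The constraints are not assumed.

\subsection{Local uniqueness}

\begin{lemma}\label{uniq}
Two solutions $U,U'$ which agree on a spacelike hypersurface $S$ agree in a neighborhood of $S$.
\end{lemma}

\begin{proof}
Take coordinates $(s,z)$ centered at $q\in S$, with $S=\{s=0\}$ and $ds$ future timelike. Let $V=U-U'$. Let $(\cdot,\cdot)$ and $|\cdot|$ be the Euclidean product and norm on the components at a space-time point, with the kinetic components integrated over the sphere.

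Subtract the two systems, keeping the coefficients of $U$ in front of the derivatives of $V$. The remaining terms are bounded by $C|V|$ near $q$. This is because $U$, $U'$ and the derivatives of $U'$ are bounded there, and means over the sphere are bounded by $L^2$ norms. Take the product with $V$ and integrate the $v$-derivatives by parts on the sphere. For $J^a=(V,\mathcal A^aV)$ we obtain
\[
|\partial_aJ^a|\le C|V|^2,\qquad J^a\xi_a\ge c|V|^2 ,
\]
near $q$, for all $\xi$ close to $ds$, with some $c>0$.

Integrate $\partial_a(e^{-\lambda s}J^a)$ over the lens $0\le s\le r^2-|z|^2$, with $r$ small. The flux through $S$ vanishes. The flux through the upper face is nonnegative, since its conormal $ds+2z\cdot dz$ is close to $ds$. Hence
\[
0\le(C-\lambda c)\int e^{-\lambda s}|V|^2 .
\]
Taking $\lambda$ large gives $V=0$ in the lens. The side $s\le0$ is treated in the same way.
\end{proof}

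\subsection{Propagation of the constraints}

We follow Choquet-Bruhat and York \cite{cby} in comparing with a known solution of Einstein's equations, instead of deriving a subsidiary system.

\begin{lemma}\label{prop}
If a solution $U'$ satisfies the constraints at the points of a spacelike hypersurface $S$, then it satisfies them near $S$.
\end{lemma}

\begin{proof}
The claim is local, so let $S$ be a small ball around a point $q$. By (C1), the induced data $(h_S,K_S)$ satisfy \eqref{gc}. Let $\tilde M$ be a development of these data. Along $S$, identify its tangent spaces with those of $\R\times\Sigma$ by matching $TS$ and the future unit normals.

Solve the Liouville or the Weyl equation on $\tilde M$, with the values of $f'$ or $\psi'_I$ on $S$ as data. By (C2) the current $\tilde N$ equals $\partial_t$ along $S$, so it is timelike near $S$. Matching the flows of $\partial_t$ and $\tilde N$ out of $S$ identifies a neighborhood of $q$ in $\R\times\Sigma$ with one in $\tilde M$. Extend $e'|_S$ by parallel transport along $\tilde N$. The derivations of Sections 2 and 3 are local, so they give a solution $\tilde U$ near $q$ which satisfies the constraints.

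By construction, $\tilde U$ and $U'$ have the same tetrad and the same test field on $S$, and induce the same $(h_S,K_S)$. The constraints then determine their other components on $S$:
\begin{itemize}
\item The connection in directions tangent to $S$ is determined by $h_S$, $K_S$ and $e|_S$. In the transverse direction $\partial_t$ it vanishes.
\item The curvature is determined by \eqref{curv}, written in a tetrad adapted to $S$.
\item The functions $f_{\alpha\beta}$, and the components of $f_\mu$ or $\psi_{I\mu}$ tangent to $S$, are determined by (C3).
\item The normal component is determined by $p^\mu f_\mu=0$ or $\sigma^\mu\psi_{I\mu}=0$. Indeed $p^\mu\xi_\mu$ and $\sigma^\mu\xi_\mu$ are invertible for the timelike conormal $\xi$ of $S$.
\end{itemize}
So $\tilde U=U'$ on $S$, and Lemma \ref{uniq} gives $\tilde U=U'$ near $q$.
\end{proof}

The passage from local to global uses a spacelike touching surface, as in \cite{cbg,sb}.

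\begin{lemma}\label{glob}
A Cauchy solution which satisfies the constraints near $\Sigma$ satisfies them on its whole domain $\Omega'$.
\end{lemma}

\begin{proof}
Let $G$ be the interior of the set on which the constraints hold, and let $B=\Omega'\setminus G$. Then $B$ is closed and disjoint from $\Sigma$. Suppose that $B$ has a point in $I^+(\Sigma)$; the past is treated alike. Choose $r$ in the chronological future of this point.

By (F2), the Lorentzian distance $d(\cdot,r)$ attains a maximum $d_0>0$ on the compact set $B\cap J^+(\Sigma)\cap J^-(r)$, at some point $q\in I^+(\Sigma)$. On a maximizing geodesic from $q$ to $r$, choose $r'\ne q$ so close to $q$ that the segment between them lies in a convex normal neighborhood. For $y$ near $q$, let $u(y)$ be the length of the geodesic from $y$ to $r'$ in that neighborhood. The function $u$ is smooth and has timelike gradient. Moreover
\[
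d(y,r)\ge u(y)+d(r',r),
\]
with equality at $y=q$.

Points near $q$ with $u(y)>u(q)$ thus lie in $J^+(\Sigma)\cap J^-(r)$ and have $d(y,r)>d_0$. They are therefore in $G$. So the constraints hold on one side of the spacelike hypersurface $S=\{u=u(q)\}$ near $q$, and by continuity they hold on $S$. Lemma \ref{prop} gives $q\in G$, a contradiction.
\end{proof}

\subsection{The maximal development}

\begin{gst}
Let $(\Sigma,h,K)$ be any smooth initial data set. Consider either
\begin{itemize}
\item[(A)] the kinetic system, for any $n\ge3$; or
\item[(B)] the spinor system, for $n=3$ and orientable $\Sigma$, with admissible spinor data. Such data form a dense $G_\delta$, and have probability one under \eqref{rand}.
\end{itemize}
There is a Cauchy solution $U$, on a domain $\Omega=\{T_-(x)<t<T_+(x)\}$ in $\R\times\Sigma$, with the following properties.
\begin{itemize}
\item[(i)] $U$ satisfies the constraints, and $(\Omega,g)$ is the maximal globally hyperbolic development of $(\Sigma,h,K)$.
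\item[(ii)] Every Cauchy solution with the same initial values is a restriction of $U$.
\item[(iii)] The volume density $\sqrt{-\det g}$ is independent of $t$. In case (A) it equals $\sqrt{\det h}$.
\end{itemize}
\end{gst}

\begin{proof}
Let $M$ be the maximal development given by (F1), and solve for the test field on $M$. The current $N$ is future timelike everywhere, by Lemma \ref{klem} in case (A) and by admissibility in case (B). The size of the admissible set is given by Lemma \ref{slem}. Lemma \ref{flow} provides $\Phi:\Omega\to M$ and the parallel tetrad. Pull all the fields back by $\Phi$. By Sections 2, 3 and 4.1 they form a Cauchy solution $U$ which satisfies the constraints. This proves (i).

Since $P_\mu{}^\mu=0$, equation \eqref{tet} shows that $\det(e_\mu^a)$ is independent of $t$. In case (A), $\partial_t$ is the unit normal on $\Sigma$. This proves (iii).

Let $U'$ be a Cauchy solution on $\Omega'$. By Lemma \ref{uniq} it agrees with $U$ near $\Sigma$. By Lemma \ref{glob} it satisfies the constraints on $\Omega'$. So $(\Omega',g')$ is a development, and (F1) gives an isometric embedding $\iota:\Omega'\to M$ fixing $\Sigma$.

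Each component of $\Omega'\cap(\R\times\{x\})$ is an inextendible timelike curve, and so contains $t=0$. Hence this intersection is an interval. In particular $\Omega'$ retracts onto $\Sigma$, so that in case (B) the map $\iota$ lifts to spinors as the identity over $\Sigma$.

The test field of $U'$ and the pull-back of the test field on $M$ solve the same linear equation on $\Omega'$, with the same data. They coincide: in case (A) because every inextendible null geodesic meets $\Sigma$, and in case (B) by (F3). By (C2), therefore, $\iota_*\partial_t=N$. Thus $t\mapsto\iota(t,x)$ is an integral curve of $N$ starting at $x$. It follows that $\Omega'\subset\Omega$ and $\iota=\Phi|_{\Omega'}$.

The two tetrads agree on $\Sigma$ and are parallel along $\partial_t$, so they agree on $\Omega'$. The other unknowns agree by (C1) and (C3). This proves (ii).
\end{proof}

The separation proposed in \cite{vpe} thus holds globally. Curvature and the test field propagate on space-time, and the tetrad and connection follow from linear ordinary differential equations along the time lines.

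In case (A), the pair $(\Omega,g)$ depends on $(h,K)$ alone. If a diffeomorphism $\phi$ carries one data set to another, then $\mathrm{id}\times\phi$ is an isometry of the two maximal developments. In particular the gauge respects every symmetry of the data. By (iii), $t$ is a volume time like that of unimodular gravity \cite{unr}, and
\[
\operatorname{vol}(M)=\int_\Sigma(T_+-T_-)\,d\operatorname{vol}_h .
\]
For example, the unit hyperboloid in Minkowski space develops into $-d\tau^2+\tau^2h$. Symmetry and conservation give $N=\tau^{-n}\partial_\tau$, so $t=(\tau^{n+1}-1)/(n+1)$. The solution ends at $T_-=-1/(n+1)$, exactly at the Cauchy horizon.

\subsection{Freedom of slicing}

Every spacelike Cauchy surface is crossed once, transversally, by each time line. It is therefore a smooth graph $t=\vartheta(x)$. The substitution $t\mapsto t-\vartheta(x)$ preserves $\partial_t$ and the form of both systems, so the evolution can be restarted from any such surface. If $\tau$ is the parameter of a foliation as in (F2), then in the coordinates $(\tau,x)$ the coefficient of $\partial_\tau U$ is positive definite on all of $\Omega$. The fields $U$ do not depend on the foliation used to compute them. We do not give an evolution equation which selects one.

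We remark finally on the scope of the theorem. It excludes a premature end of the evolution, but gives no estimate of $T_\pm$, and no bound on the gauge fields near the boundary of $\Omega$. Matter sources are not treated. Whether there is a system with finitely many unknowns which works with no exceptional gauge data remains open, as does the numerical usefulness of either system.

\end{document}
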